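# Wall density and domain lengths of interrupted coarsening in the periodically driven Ising chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** A square-wave field whose strength matches the spin-spin interaction stops the coarsening of the zero-temperature Ising chain. The resulting state has been studied by closure approximations and simulations. We analyze it without any closure. For every half period $T$, we prove that this state is unique and analytic in $T$, and we determine its mean density of domain walls to within a factor of $8/7$. For fast driving, we obtain the density exactly up to terms of order $T^4$. We also prove that the domain lengths have two distinct decay scales for every $T>0$, and we calculate how these scales merge as $T\to0$.

## I. INTRODUCTION

A ferromagnet quenched to a low temperature orders through the growth of domains [1]. The Glauber-Ising chain [2] is the standard solvable example, and it remains solvable when the temperature varies in time [3]. A magnetic field is harder to treat, because it couples the correlation functions into an infinite hierarchy. In two dimensions, an oscillating field even produces a dynamic phase transition (DPT) as its period is varied [4].

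Yi and Baek [5] found that a square-wave field interrupts the coarsening of the zero-temperature chain, and that nontrivial correlations survive at the threshold amplitude. By truncating the hierarchy, they estimated the density of domain walls under fast driving as $11/30$ and argued that there is no DPT. An independent-interval approximation gave a domain-length distribution proportional to $0.6156^n$. Their simulations showed an additional component, close to $0.75^n$, whose origin they left open.

The closest exact results concern chains in rapidly fluctuating random fields, where averaging the flip rates leads to an effective zero-field Ising chain [6,7]. The leading term of our fast-driving analysis is an instance of that idea. Averaging does not describe a finite period, however. Formal high-frequency expansions of master equations are available [8], but long domains are exponentially rare, so their statistics require control of relative errors.

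In this paper, we treat the model of Ref. [5] at finite half period $T$. We prove that there is no DPT, and we derive a sum rule and closed-form bounds for the period-averaged wall density $\bar\rho$ at every $T$. In the two extreme regimes, we obtain $\bar\rho=1/T+O(e^{-T})$ and

$$\bar\rho=\frac{\sqrt3-1}{2}-\frac{1164-671\sqrt3}{144}\,T^2+O(T^4). \tag{1}$$

We then prove that up and down domains have different decay lengths at the field reversals, for every $T>0$. For small $T$, the corresponding decay factors are $z_0e^{\pm T/6+O(T^2)}$ with $z_0=(3-\sqrt3)/2$. A second length scale therefore exists at every finite period and disappears in the limit of fast driving.

Section II defines the dynamics and constructs the periodic state. Section III deals first with correlation functions and then with domain lengths, and Sec. IV summarizes the results.

## II. GLAUBER-ISING DYNAMICS

We take spins $S_i=\pm1$ on a ring of $L\ge5$ sites, or on the infinite chain, with energy

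$$E=-\frac J2\sum_iS_iS_{i+1}-J\sigma(t)\sum_iS_i .$$

With $\tau\equiv t \bmod 2T$, the sign of the field is $\sigma=+1$ for $0\le\tau<T$ and $\sigma=-1$ otherwise. Time is continuous. A spin flips at rate $1$, $\frac12$, or $0$ according to whether the flip lowers, conserves, or raises $E$. Inspection of the neighbor configurations shows that this rate is

$$W_i=\tfrac12\left[1-S_i(M_i+\sigma B_i)\right],\qquad M_i=\frac{S_{i-1}+S_{i+1}}4,\qquad B_i=\frac{3-S_{i-1}S_{i+1}}4 . \tag{2}$$

Equivalently, each site carries an independent Poisson process of *marks* with unit rate, and each mark is a *reset* or a *gate* with equal probability. A reset sets $S_i=\sigma$. A gate sets $S_i=-\sigma$ if both neighbors equal $-\sigma$, and $S_i=\sigma$ otherwise.

We follow the marks backward in time, a standard device for spin systems [9,10]. Start at time $t$ from a finite set of sites $A_0$. Whenever a mark is met at a site $i$ of the current set, remove $i$, and add $i\pm1$ if the mark is a gate. Let $A_s$ be the set after a backward time $s$. The spins of $A_0$ at time $t$ are determined by the marks encountered and by the spins of $A_s$ at time $t-s$. The law of this *history* does not depend on the field. It is dominated by a binary branching process, so it cannot explode.

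Let $\mathcal D$ be the generator of $A_s$, and let $n_{11}$ and $n_{101}$ count the patterns $11$ and $101$ in the indicator function of the set. These quantities change as follows.

1. A mark removes one site and adds each absent neighbor with probability $\frac12$. Hence $\mathcal D|A|=-n_{11}$.
2. A pattern $11$ is destroyed by a mark on either of its sites, and it is created by a gate at either end of a pattern $101$. Hence $\mathcal Dn_{11}=-2n_{11}+n_{101}$.
3. A pattern $101$ is destroyed only by a mark at one of its ends, and every gate creates such a pattern. Hence $\mathcal Dn_{101}\ge-2n_{101}+\frac12|A|$.

Define $V=|A|-\frac12n_{11}-\frac14n_{101}$. Each occupied site is the left end of at most one of the two patterns, so $\frac12|A|\le V\le|A|$. The three relations give $\mathcal DV\le-\frac18|A|\le-\frac18V$, and therefore

$$\mathbb P(A_s\ne\emptyset)\le\mathbb E|A_s|\le2|A_0|e^{-s/8}. \tag{3}$$

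We also need to control the size of the history. Let $N_s$ be the number of marks encountered, and let $\Lambda_s=\int_0^s|A_{s'}|\,ds'$. Marks occur at total rate $|A|$, and each changes $V$ by at most $5$. Choose $\lambda=1/600$ and $\kappa=\lambda/32$. Since $e^x-1\le x+x^2$ for $|x|\le1$, the relative drift of $\exp[\lambda V+\kappa(N_s+\Lambda_s)]$ is at most

$$|A|\left[2\kappa-\lambda/8+(5\lambda+\kappa)^2\right]\le0 .$$

This process is thus a supermartingale, and the totals $N=N_\infty$ and $\Lambda=\Lambda_\infty$ satisfy

$$\mathbb E\,e^{\kappa(N+\Lambda)}\le e^{|A_0|}. \tag{4}$$

Every history terminates, so marks placed on the whole time axis define a periodic state $p_\tau$. By Eq. (3), from any initial condition the distribution of $k$ given spins lies within $2ke^{-t/8}$ of this state in total variation, for all $L$ and $T$. The periodic state is therefore unique. It is invariant under translation and reflection, and

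$$p_{\tau+T}(S)=p_\tau(-S). \tag{5}$$

We write $\langle\cdots\rangle$ for averages in $p_\tau$ and use an overbar for the average over a period.

A history stays within distance $N$ of $A_0$. By Eq. (4), the probabilities of a configuration of $k$ consecutive spins on the ring and on the infinite chain then differ by at most

$$e^{k+1-\kappa(L-k)/2}. \tag{6}$$

Equation (5) excludes symmetry breaking, and we can exclude other singularities as well. If time is measured in units of $T$, then $T$ enters only as the rate of the marks. The law of a history at $T$ has density $(T/T_0)^Ne^{-(T/T_0-1)\Lambda}$ with respect to its law at $T_0$, where $\Lambda$ is evaluated at $T_0$. For complex $T$ with $|T/T_0-1|<\kappa$, this density is bounded in modulus by $e^{\kappa(N+\Lambda)}$, which is integrable by Eq. (4). Every local average at fixed $\tau/T$ is consequently analytic for all $T>0$, even on the infinite chain. *There is no DPT at any period.*

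Two further properties will be used below. First, the last mark at a site is a reset of a prescribed sign with probability at least $c_T=1/[2(1+e^T)]$, independently for different sites. Thus,

$$c_T^{\,k}\le p_\tau(k\text{ given spins take prescribed values})\le(1-c_T)^k. \tag{7}$$

Second, both kinds of marks act monotonically on the configuration. Harris's theorem [9,11] states that monotone single-spin-flip dynamics preserves the property that any two increasing functions have nonnegative covariance. We apply it to successive half periods, starting from the all-up state, and conclude that $p_\tau$ has this property.

## III. RESULTS

### A. Correlation functions

Let $m=\langle S_0\rangle$ and $C_r=\langle S_0S_r\rangle$, so that the wall density is $\rho=(1-C_1)/2$. Write $m_*=m(T)=-m(0)$.

We first consider an arbitrary period. During $0\le\tau<T$, a mark replaces $d_i\equiv(1-S_i)/2$ by either $0$ or $d_{i-1}d_{i+1}$. The averages $x=\langle d_0\rangle$ and $y_r=\langle d_0d_r\rangle$ therefore obey

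$$\dot x=-x+\tfrac12y_2,\qquad \dot y_1=-2y_1+y_2,\qquad \dot y_2=-2y_2+\langle d_{-1}d_1d_2\rangle . \tag{8}$$

Because $\rho=2(x-y_1)$, the first two equations give $\frac{d}{dt}(2x-y_1)=-\rho$. By Eq. (5), both $x$ and $y_1$ decrease by $m_*$ over the half period, and $\rho$ has period $T$. Integration yields the sum rule

$$\bar\rho=\frac{m_*}{T}. \tag{9}$$

To bound $m_*$ from below, note that $\langle d_{-1}d_1d_2\rangle\le y_2$. It follows that $\frac d{dt}(y_1-y_2)\ge-2(y_1-y_2)$. The difference $y_1-y_2=(C_1-C_2)/4$ has period $T$, so it must be nonnegative. Equation (8) then gives $\dot y_1\le-y_1$ and $\dot x\le-x+y_1/2$, whence

$$m_*\ge(1-e^{-T})\,y_1(0),\qquad \frac{1-m_*}2\le e^{-T}\left[\frac{1+m_*}2+\frac T2\,y_1(0)\right].$$

For an upper bound, Harris's theorem gives $y_2\ge x^2$, so that $\frac d{dt}(x^{-1}-\frac12)\le x^{-1}-\frac12$. Integrating over the half period, we find

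$$(3+m_*)(1+m_*)\le e^T(3-m_*)(1-m_*).$$

Solving these inequalities for $m_*$ and writing $b=\tanh(T/2)$, we arrive at

$$\boxed{\;\frac{2b}{2+T/\sinh T}\;\le\;T\bar\rho\;\le\;\frac{3b}{2+\sqrt{4-3b^2}}\;} \tag{10}$$

for every $T$ and $L$.

The two bounds are always close. With $v=\operatorname{sech}(T/2)\ge T/\sinh T$, their ratio is at most $3(2+v)/[2(2+\sqrt{1+3v^2})]$. This is less than $8/7$, because the Cauchy-Schwarz inequality gives $10+21v<16\sqrt{1+3v^2}$. For slow driving, Eq. (10) gives $\bar\rho=1/T+O(e^{-T})$.

We now turn to fast driving. For a finite set $X$, put $S_X=\prod_{i\in X}S_i$ and define linear operators by

$$\mathcal AS_X=\sum_{i\in X}(M_i-S_i)S_{X\setminus i},\qquad \mathcal BS_X=\sum_{i\in X}B_iS_{X\setminus i}.$$

In terms of $\theta=\tau/T$, the rates in Eq. (2) imply

$$\partial_\theta\langle f\rangle=T\langle\mathcal Af\rangle+T\sigma\langle\mathcal Bf\rangle. \tag{11}$$

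The operator $\mathcal A$ generates the heat-bath dynamics of the zero-field Ising measure

$$\pi(S)\propto3^{\frac14\sum_iS_iS_{i+1}},$$

because the conditional mean of $S_i$ under $\pi$ is $M_i$. On the infinite chain, $\langle S_0S_r\rangle_\pi=\eta^r$ with $\eta=2-\sqrt3$, and the walls are independent with density $\rho_0=(\sqrt3-1)/2$.

For $f=\sum_Xf_XS_X$, let $\|f\|=\sum_X|f_X|$, and call the largest $|X|$ that occurs the degree of $f$. This norm is submultiplicative and bounds $\max|f|$. On functions of a given degree, $\mathcal A$ and $\mathcal B$ are bounded uniformly in $L$, and they raise the degree by at most one.

Modulo constants, we can write $\mathcal A=-(1-\mathcal K)\mathcal N$, where

$$\mathcal NS_X=|X|S_X,\qquad \mathcal KS_X=|X|^{-1}\sum_{i\in X}M_iS_{X\setminus i}.$$

The operator $\mathcal K$ has norm at most $\frac12$ and does not raise the degree. Hence $\mathcal G=-\mathcal N^{-1}\sum_{j\ge0}\mathcal K^j$ does not raise the degree either, and

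$$\mathcal A\mathcal Gf=f-\langle f\rangle_\pi,\qquad\|\mathcal Gf\|\le2\|f\|. \tag{12}$$

The constant is fixed by the invariance of $\pi$. Applying Eq. (11) to $\mathcal Gf$ and averaging over a period, we obtain

$$\overline{\langle f\rangle}=\langle f\rangle_\pi-\overline{\sigma\langle\mathcal B\mathcal Gf\rangle}. \tag{13}$$

These identities generate an expansion with controlled remainders. Suppose that the averages of all functions of finite degree and norm are known up to $O(T^k)$, as is trivially the case for $k=0$. Equation (11) gives their oscillating parts up to $O(T^{k+1})$. Since $\bar\sigma=0$, Eq. (13) then gives their means to the same accuracy. By induction, $\langle f\rangle$ has an asymptotic expansion to every order. The error constants depend only on that order, the degree of $f$, and $\|f\|$.

The function $\sigma$ is even under $\theta\to1-\theta$. The same induction therefore shows that the coefficient of $T^k$ has parity $(-1)^k$ under this reflection, so period averages contain only even powers of $T$.

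Let $u(\tau)$ be the triangular wave with $\dot u=\sigma$ and $\bar u=0$. It runs from $-T/2$ at $\tau=0$ to $T/2$ at $\tau=T$, and it satisfies $\overline{u^2}=T^2/12$ and $\overline{\sigma u}=\overline{\sigma u^2}=0$. The first order of the expansion reads

$$\langle f\rangle=\langle f\rangle_\pi+u\,\ell(f)+O(T^2),\qquad\ell(f)\equiv\langle\mathcal Bf\rangle_\pi .$$

Inserting this into Eq. (11) and integrating by parts, we find

$$\overline{\sigma\langle f\rangle}=-\overline{u\,\partial_\tau\langle f\rangle}=-\frac{T^2}{12}\,\ell(\mathcal Af)+O(T^3). \tag{14}$$

We can now calculate the second order on the infinite chain. For $r\ge1$,

$$\dot C_r=\tfrac12(C_{r-1}+C_{r+1})-2C_r+\sigma\langle g_r\rangle,\qquad g_r=\tfrac12(3S_0-S_{-1}S_1S_r).$$

Write $\bar C_r=\eta^r+\gamma_rT^2/12+O(T^4)$, where $\gamma_0=0$. The coefficients $\gamma_r$ are bounded in $r$, because $S_0S_r$ has degree two and unit norm. Equation (14) gives

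$$\tfrac12(\gamma_{r-1}+\gamma_{r+1})-2\gamma_r=h_r,\qquad h_r\equiv\ell(\mathcal Ag_r). \tag{15}$$

To evaluate $h_r$, set $a=1-\eta$, and note that $\eta+\eta^{-1}=4$ and $a^2=2\eta$. Under $\pi$, four spins at sites $i_1\le i_2\le i_3\le i_4$ have correlation $\eta^{i_2-i_1+i_4-i_3}$. It follows that $\ell(S_0)=(3-\eta^2)/4=a$ and

$$\ell_{j,k}\equiv\ell(S_0S_jS_{j+k})=a\left(\eta^j+\eta^k-\eta^{j+k-1}\right),\qquad j,k\ge1 . \tag{16}$$

Furthermore, $\ell(\mathcal AS_0)=-a/2$ and

$$\ell(\mathcal AS_0S_jS_{j+k})=-3\ell_{j,k}+\tfrac14\sum_\pm\left(\ell_{j\pm1,k}+\ell_{j,k\pm1}+\ell_{j\pm1,k\mp1}\right).$$

This operation multiplies each exponential in Eq. (16) by $-\frac12$. A correction arises when two sites coincide, since the true value $\ell_{j,0}=a$ exceeds the expression in Eq. (16) by $a^2\eta^{j-1}$. For $(j,k)=(2,r-1)$ with $r\ge2$, this happens only at $r=2$. We obtain

$$h_1=-\frac a2,\qquad h_r=-2\eta+\frac{\eta^r}2-\frac{\eta^2(1+\eta)}4\,\delta_{r,2}\quad(r\ge2).$$

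When Eq. (15) is multiplied by $\eta^r$ and summed over $r\ge1$, its left-hand side reduces to $-\gamma_1/2$. Therefore,

$$\gamma_1=\eta(1-\eta)+\frac{4\eta^3}{1-\eta}-\frac{\eta^4}{1-\eta^2}+\frac{\eta^4(1+\eta)}2=194-\frac{671}6\sqrt3 .$$

Since $\bar\rho=\rho_0-\gamma_1T^2/24+O(T^4)$, this proves Eq. (1). Its first two terms are approximately $0.366025-0.012458\,T^2$. The earlier estimate $11/30\simeq0.366667$ [5] is thus close to the limiting density, but not equal to it.

### B. Domain statistics

On the infinite chain, let $P_n^\pm(\tau)$ be the density of up or down domains of length $n$. Let $G_n^\pm(\tau)$ be the probability that $n$ given consecutive spins are all up or all down. Harris's theorem gives $G^\pm_{n+k}\ge G^\pm_nG^\pm_k$, so the limits

$$z_\pm(\tau)=\lim_{n\to\infty}\left[G_n^\pm(\tau)\right]^{1/n}$$

exist. By Eq. (7), they lie strictly between $0$ and $1$. Since $G_n^\pm=\sum_{k\ge n}(k-n+1)P_k^\pm$, we also have $z_\pm=\limsup_n(P_n^\pm)^{1/n}$. The decay lengths of the two distributions are $-1/\ln z_\pm$.

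We first show that these lengths differ at any period, by a local modification of the marks of the kind used in percolation theory. Take a block of $6k$ sites, and let $U_t$ be the event that it is all up at time $t$. An up spin with an up neighbor cannot flip while $\sigma=+1$, so $U_0$ implies $U_T$.

Divide the block into $2k$ consecutive triples and fix $0<\epsilon<T$. Call a triple *quiet* if, during $(-\epsilon,\epsilon)$, its outer sites have no marks and its middle site has one of the following:

- no mark, in which case we call the triple empty;
- exactly two marks, both resets, one before and one after time $0$.

Condition on which triples are quiet and on all the other marks. Each of the $Q$ quiet triples is then empty with probability $\omega=(1+\epsilon^2/4)^{-1}$, independently of the others. The middle spins of these triples influence no other site during $(-\epsilon,\epsilon)$.

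Suppose that $U_0$ has positive conditional probability. All these middle spins must then be up at time $-\epsilon$. A reset just before time $0$ turns a spin down, so $U_0$ occurs precisely when every quiet triple is empty, which has probability $\omega^Q$. On the other hand, the second reset turns the spin up again. The configuration at time $\epsilon$ is thus the same for all choices, and $U_T$ has conditional probability one. It follows that

$$G_{6k}^+(0)\le\omega^kG_{6k}^+(T)+\mathbb P(Q<k).$$

Triples fail to be quiet independently, each with probability at most $6\epsilon$, so $\mathbb P(Q<k)\le(24\epsilon)^k$. If we choose $24\epsilon\le c_T^6/2$, Eq. (7) makes this at most $\frac12G_{6k}^+(0)$. We obtain $z_+(0)\le\omega^{1/6}z_+(T)$. Since $z_+(0)=z_-(T)$ by Eq. (5), we conclude that

$$\boxed{\;z_-(\tau=T)<z_+(\tau=T)\quad\text{for every }T>0.\;} \tag{17}$$

Next, we calculate the splitting for small $T$. The expansion of Sec. III A is not sufficient for this purpose, because its errors are not uniform in $n$. We shall instead prove that every configuration of the ring has probability

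$$p_\tau(S)=\pi(S)\exp\left[u(\tau)\Phi(S)+O(LT^2)\right],\qquad\Phi=\sum_i\left(\tfrac12S_i-\tfrac16S_{i-1}S_iS_{i+1}\right). \tag{18}$$

From here on, $T$ is smaller than an absolute constant, and all error bounds are uniform in $L$, $S$, $\tau$, and $n$. We compare $p_\tau$ with an approximate solution of Gibbs form. This is the strategy of the relative-entropy method [12], but our comparison is pointwise. It has three steps.

**(i) An approximate solution.** Let $S^i$ denote $S$ with spin $i$ flipped. Define $\nabla_if=f(S^i)-f(S)$ and $\widetilde W_i(S)=W_i(S^i)\pi(S^i)/\pi(S)$. Using $\pi(S^i)/\pi(S)=(1-S_iM_i)/(1+S_iM_i)$, we find

$$\widetilde W_i-W_i=\frac{\sigma S_iB_i}{1+S_iM_i}=\frac\sigma6\left(5S_i-S_{i-1}-S_{i+1}-S_{i-1}S_iS_{i+1}\right).$$

Thus $\sum_i(\widetilde W_i-W_i)=\sigma\Phi$, and the period average of the operator $\sum_i\widetilde W_i\nabla_i$ is $\mathcal A$. For a distribution of the form $\pi e^\psi$, the master equation becomes

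$$\partial_\theta\psi=T\sigma\Phi+T\sum_i\widetilde W_i\left(e^{\nabla_i\psi}-1\right). \tag{19}$$

Call a translation-invariant function $f$ *extensive* if its degree and $\|f\|/L$ are bounded uniformly in $L$ and $\theta$. If its degree is $k$, then $\|\nabla_if\|\le2k\|f\|/L$ is bounded. Hence $\sum_i\widetilde W_i\nabla_if_1\cdots\nabla_if_j$ is extensive whenever $f_1,\dots,f_j$ are. By Eq. (12), $\mathcal G$ also preserves extensivity.

We solve Eq. (19), up to terms independent of $S$, with $\psi=\sum_{k\ge1}T^k\psi_k$. The successive orders are

$$\partial_\theta\psi_1=\sigma\Phi,\qquad\partial_\theta\psi_{k+1}=\sum_i\widetilde W_i\nabla_i\psi_k+R_k . \tag{20}$$

Here $R_1=0$, and $R_k$ is a finite sum of expressions of the above type built from $\psi_1,\dots,\psi_{k-1}$.

Suppose that these lower orders and the oscillating part $\psi_k^\circ$ of $\psi_k$ are known and extensive. We choose the mean of $\psi_k$ to be

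$$\bar\psi_k=-\mathcal G\;\overline{\Big(\sum_i\widetilde W_i\nabla_i\psi_k^\circ+R_k\Big)} .$$

The right-hand side of the second equation in (20) then has a period average independent of $S$. Subtracting this constant and integrating gives a periodic, extensive $\psi_{k+1}^\circ$, so the construction continues. At first order, $T\psi_1^\circ=u\Phi$, and $\bar\psi_1=0$ because $\bar u=\overline{\sigma u}=0$.

We stop at $k=6$ and normalize, which defines a periodic family of distributions

$$\nu_t=\pi e^\psi/Z_t,\qquad\psi=u\Phi+O(LT^2).$$

Since $\nabla_i\psi=O(T)$, the remainder in Eq. (19) is $O(LT^7)$, apart from a term independent of $S$. In the original time unit, $\nu_t$ therefore satisfies the master equation with an extra term $\Delta_t(S)\nu_t(S)$, where $\Delta_t$ is a constant plus $O(LT^6)$. Conservation of probability forces $\sum_S\Delta_t\nu_t=0$, so $\Delta_t=O(LT^6)$.

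Let $q_t$ be the exact distribution at time $t$ of a chain started from $\nu_{t-t_0}$ at time $t-t_0$, with $t_0=T^{-4}+2$. The master equation preserves inequalities between solutions, and hence

$$\left|\ln\frac{q_t(S)}{\nu_t(S)}\right|\le t_0\max|\Delta|=O(LT^2). \tag{21}$$

**(ii) Comparison with the periodic state.** Follow the history of the whole ring backward from time $t$, up to the first time $s_*$ at which $|A_s|\le T^2L$. If $s_*>T^{-4}$, then $\Lambda\ge L/T^2$. By Eq. (4), this has probability at most $e^{L-\kappa L/T^2}$.

Otherwise, condition on the history up to $s_*$. The event that the final configuration is $S$ becomes a condition on at most $T^2L$ spins at time $t-s_*$. This condition is the same for the two processes that define $p_t$ and $q_t$, and the earlier marks remain independent Poisson processes.

Both processes have run for at least two time units before $t-s_*$. For $T\le1$, each sign of the field occupies at least half a time unit of that interval. The last mark at a site is therefore a reset of a prescribed sign within that interval with probability at least $e^{-2}/4>1/30$. Thus the two conditional probabilities either both vanish or both lie between $30^{-T^2L}$ and $1$. We obtain

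$$p_t(S)\le30^{T^2L}q_t(S)+e^{L-\kappa L/T^2},$$

together with the same inequality with $p$ and $q$ exchanged.

The estimate on resets also gives $p_t(S),q_t(S)\ge30^{-L}$. For small $T$, the additive term is at most $T^2\,30^{-L}$. Consequently $\ln(p_t/q_t)=O(LT^2)$, and Eq. (21) yields $\ln(p_t/\nu_t)=O(LT^2)$.

**(iii) Normalization.** Let $F$ be an event that prescribes the spins on an interval, which may be empty. The second derivative of $\ln\langle e^{u\Phi}\mid F\rangle_\pi$ with respect to $u$ is the variance of $\Phi$ in a chain with bounded interactions of range two. By the transfer-matrix method, connected correlations in such a chain decay exponentially, uniformly in its length and boundary spins. The variance is therefore $O(L)$, and

$$\ln\langle e^{u\Phi}\mid F\rangle_\pi=u\langle\Phi\mid F\rangle_\pi+O(LT^2). \tag{22}$$

Without conditioning, $\langle\Phi\rangle_\pi=0$. Hence $\ln Z_t=O(LT^2)$, which completes the proof of Eq. (18).

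Now let $F$ be the event that sites $1,\dots,n$ form an up or a down domain, which prescribes $n+2$ spins. Each interior site contributes $\pm(\frac12-\frac16)$ to $\Phi$. The conditional means of the terms outside the domain decay geometrically with distance, so $\langle\Phi\mid F\rangle_\pi=\pm n/3+O(1)$. Equations (18) and (22) then give, on the ring,

$$p_\tau(F)=\pi(F)\exp\left[\pm nu/3+O(T+LT^2)\right].$$

Choose $L=\lceil K(n+\ln T^{-1})\rceil$ with a sufficiently large constant $K$. By Eqs. (6) and (7), passing to the infinite chain changes $p_\tau(F)$ by a factor $1+O(T)$. The ring value of $\pi(F)$ is $(1+\eta^{L-n-1})/(1+\eta^L)=1+O(T)$ times its infinite-chain value. The latter is $\frac12\rho_0^2z_0^{n-1}$, where $z_0=1-\rho_0$. Since $T^2\ln T^{-1}\le T$, we finally obtain

$$\boxed{\;P_n^\pm(\tau)=\tfrac12\rho_0^2\,z_0^{\,n-1}\exp\left[\pm\frac{n\,u(\tau)}3+O(T+nT^2)\right]\;} \tag{23}$$

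for all $n\ge1$. In particular, $z_\pm(\tau)=z_0\exp[\pm u(\tau)/3+O(T^2)]$. Adding the two orientations and averaging over a period gives

$$\overline{P_n^++P_n^-}=\rho_0^2\,z_0^{\,n-1}\,\frac{\sinh(nT/6)}{nT/6}\;e^{O(T+nT^2)}. \tag{24}$$

As $T\to0$ at fixed $n$, the distribution becomes exactly geometric. Its ratio is $z_0\simeq0.6340$, which replaces the approximate value $0.6156$ of Ref. [5]. At small positive $T$, domains longer than about $6/T$ belong mainly to the majority orientation near a field reversal, and their density decays with the larger ratio $z_0e^{T/6+O(T^2)}$.

Reference [5] does not state the period used for its domain statistics. At $T=1$, the shortest half period in its other figures, our first-order formula gives $z_0e^{1/6}\simeq0.749$, to be compared with its fitted value $0.75$. This comparison is only indicative, because it extrapolates a result for small $T$.

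## IV. SUMMARY

We have analyzed the zero-temperature Glauber-Ising chain in a square-wave field at the threshold amplitude without truncating its hierarchy of correlations. At every period, the chain relaxes exponentially to a unique periodic state that depends analytically on $T$, so there is no DPT. The mean wall density obeys the sum rule (9) and the bounds (10), and Eq. (1) gives its exact behavior under fast driving.

The two orientations of domains have different decay lengths for every $T>0$. Under fast driving, their splitting is set by the effective one-spin and three-spin terms in Eq. (18), and it vanishes linearly in $T$. We have not found closed forms for the density or the decay lengths at intermediate periods, and our series in $T$ are claimed only as asymptotic expansions.
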